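\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,eucal}
\usepackage[T1]{fontenc}
\DeclareTextSymbol{\thh}{T1}{254}
\def\th{\textnormal{\thh}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\ind}[1][]{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}^{#1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DLO}{DLO}

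\begin{document}

\title{Transferring Independence Relations to Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete first order theory in a countable language. To each Borel ternary relation for $T$ with strong finite character we attach a relation for the randomization $T^R$ that inherits full existence, extension, symmetry, transitivity, and anti-reflexivity on all small sets. Along the way we show that pointwise algebraic independence always has full existence and extension, answering two questions of Andrews, Goldbring, and Keisler. The construction gives forking in $T^R$ when $T$ is stable, Kim-independence when $T$ is NSOP$_1$, and a relation with the independence theorem over every set when $T$ is simple.
\end{abstract}

\maketitle

\section{Introduction}

Keisler [Kei] assembled the random elements of a first order structure into a new structure, and Ben Yaacov and Keisler [BK] placed this construction in continuous logic. It assigns to a complete first order theory $T$ a complete continuous theory $T^R$. A model of $T^R$ consists of random elements and events, and a formula $\varphi$ of $T$ sends a tuple $a$ of random elements to the event $\ev{\varphi(a)}$ on which it holds.

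Andrews, Goldbring, and Keisler [AGK2] studied how notions of independence pass from $T$ to $T^R$. They turn a relation $\ind[I]$ for $T$ into a pointwise relation $\ind[I\omega]$, which on countable sets asks for $I$-independence at almost every point. The two theorems of their paper concern full existence and extension. Theorem 5.3.2 proves these axioms for algebraic independence $\ind[a]$ in $T^R$, provided that $\acl=\dcl$ in $T$. Theorem 6.2.5 proves them for $\ind[a\omega]$, provided that all the sets are countable. Questions 6.2.6 and 6.2.7 ask whether countability is needed.

Conant and Hanson [CH] later proved full existence for $\ind[a]$ in every continuous theory. This does not settle the questions, because $\ind[a]$ does not imply $\ind[a\omega]$ when $T$ has infinite models ([AGK2], Proposition 6.2.9). The countability restriction remains in [AGK4]. For uncountable sets, pointwise forking is treated in [AGK2] when $T$ is stable, and pointwise thorn independence in [AGK3] when $T$ has the exchange property.

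We prove a transfer theorem that needs no assumption on $T$ and no countability assumption on the sets. Call $\ind[I]$ \emph{admissible} if it is invariant, monotone, Borel, and has strong finite character. Algebraic, dividing, and thorn independence are always admissible, and so is Kim-independence in an NSOP$_1$ theory. Full existence and extension pass from every admissible $\ind[I]$ to $\ind[I\omega]$ (Theorem \ref{t-pointwise}), so both questions have a positive answer.

The pointwise relation is not strict, and it does not see correlations between the two sides. We repair this by intersecting it with one further relation $\ind[h]$, which does not depend on $I$. The main result, Theorem \ref{t-main}, is that
\[\ind[IR]\;=\;\ind[I\omega]\wedge\ind[h]\]
inherits full existence, extension, symmetry, transitivity, normality, and anti-reflexivity from $\ind[I]$. For algebraic independence, this gives in every $T^R$ a relation that implies both $\ind[a]$ and $\ind[a\omega]$ and satisfies every axiom for a strict independence relation but base monotonicity. The independence theorem also transfers, and in a stronger form: where $T$ needs equality of Lascar strong types, $T^R$ needs only equality of types (Theorem \ref{t-IT}). Finally, $\ind[IR]$ recovers forking in $T^R$ when $T$ is stable, and Kim-independence when $T$ is NSOP$_1$.

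The idea of combining a pointwise relation with independence of events comes from [AGK2] and [AGK3]. Our $\ind[h]$ agrees with independence of events over models and is stronger over general sets. A by-product of our description of Kim-independence is that randomization preserves NSOP$_1$. As we recall, Ben Yaacov, Chernikov, and Ramsey have announced that statement in lectures, and we claim no priority for it.

The paper is arranged as follows. Section 2 collects background. Section 3 treats pointwise relations, and Section 4 constructs $\ind[h]$. Section 5 contains the transfer theorem and its applications. It ends with examples showing that strong finite character cannot be weakened to finite character, and that base monotonicity does not transfer. The second example contradicts a theorem stated in [AGK3]; no proof below uses that paper.

\section{Preliminaries}

Our conventions are those of [AGK2], and [BBHU] is the reference for continuous logic. The signature $L$ is countable, and $T$ is a complete $L$-theory whose models have more than one element. Big models are saturated of a fixed inaccessible cardinality (or finite), and sets of lesser cardinality are small. The letters $A,B,C,D$ denote small sets, enumerated when necessary. Lower case letters denote finite tuples, possibly empty, unless we say otherwise.

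\subsection{Abstract Independence Relations}

We use Adler's names [Ad] for the following properties of a ternary relation $\ind$ on small sets.
\begin{itemize}
\item \emph{Invariance}: automorphisms preserve $\ind$.
\item \emph{Monotonicity}: $A\ind_CB$ persists when $A$ and $B$ shrink.
\item \emph{Base monotonicity}: for $D\subseteq C\subseteq B$, $A\ind_DB$ implies $A\ind_CB$.
\item \emph{Transitivity}: for $D\subseteq C\subseteq B$, $B\ind_CA$ and $C\ind_DA$ imply $B\ind_DA$.
\item \emph{Normality}: from $A\ind_CB$ follows $AC\ind_CB$.
\item \emph{Extension}: when $A\ind_CB$ and $B\subseteq B'$, some $A'\equiv_{BC}A$ has $A'\ind_CB'$.
\item \emph{Finite character}: $A\ind_CB$ holds if $a\ind_CB$ for all $a$ in $A$.
\item \emph{Local character}: each $A$ has a small bound $\kappa(A)$ such that every $B$ has a subset $C$ with $|C|<\kappa(A)$ and $A\ind_CB$.
\item \emph{Anti-reflexivity}: an element $a$ with $a\ind_Ca$ lies in $\acl(C)$.
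\end{itemize}
A relation with all nine is a \emph{strict independence relation}. \emph{Symmetry} has the usual meaning. \emph{Full existence over $C$} says that for all $A,B$, some $A'\equiv_CA$ has $A'\ind_CB$. \emph{Full existence} means this for every $C$.

\begin{df}
An invariant monotone relation $\ind$ has \emph{strong finite character} if:
\begin{enumerate}
\item $A\ind_CB$ holds whenever $a\ind_Cb$ for all $a$ in $A$ and $b$ in $B$;
\item for all $x,b,C$, the types $\tp(a/bC)\in S_x(bC)$ with $a\ind_Cb$ form a closed set.
\end{enumerate}
It satisfies the \emph{independence theorem over $C$} if, whenever $B_1\ind_CB_2$, $a_1\equiv_Ca_2$, and $a_i\ind_CB_i$ for $i=1,2$, there is $a$ with $a\equiv_{CB_i}a_i$ for $i=1,2$ and $a\ind_CB_1B_2$. The independence theorem \emph{for Lascar strong types} says this for every $C$, under the extra hypothesis that $a_1,a_2$ have the same Lascar strong type over $C$.
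\end{df}

In first order logic this is Adler's strong finite character. In its presence, the independence theorem extends to infinite tuples $a_i$ by compactness.

\begin{rmk}\label{r-coheir}
Let $\ind$ be invariant and monotone, with strong finite character.
\begin{enumerate}
\item If $\ind$ has full existence over $C$, and $\tp(b/AC)$ is a limit of types of tuples from $C$, then $b\ind_CA$.
\item If $\ind$ has symmetry and full existence, it has local character with $\kappa(A)=(|A|+\aleph_0)^+$.
\end{enumerate}
\end{rmk}

\begin{proof}
(1) Full existence gives $c\ind_CA$ for each $c$ in $C$. Pass to the limit.

(2) Choose subsets $C_0\subseteq C_1\subseteq\cdots$ of $B$, of size at most $|A|+\aleph_0$, such that every open set of types over $AC_n$ that is realized in $B$ is realized in $C_{n+1}$. This is possible because the type spaces over $AC_n$ have bases of that size. For $C=\bigcup_nC_n$, (1) gives $B\ind_CA$.
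\end{proof}

Algebraic independence $A\ind[a]_CB$ means $\acl(AC)\cap\acl(BC)=\acl(C)$. We write $\ind[d]$, $\ind[f]$, $\ind[\th]$ for dividing, forking, and thorn independence, and $\ind[K]$ for Kim-independence. By convention, $A\ind[K]_CB$ is false unless $C$ is an elementary submodel.

\begin{result}\label{f-FO}
The following hold for first order $T$.
\begin{enumerate}
\item {\rm[Ad]} $\ind[a]$ has symmetry, full existence, and all nine axioms except perhaps base monotonicity.
\item {\rm[KP]} If $T$ is simple, then $\ind[f]=\ind[d]$ is a strict independence relation with symmetry, full existence, and the independence theorem for Lascar strong types.
\item {\rm[KR1], [KR2]} If $T$ is NSOP$_1$, then $\ind[K]$ has invariance, monotonicity, strong finite character, normality, symmetry, transitivity, and extension. Over models it has full existence and the independence theorem. If $(b_i)$ is a Morley sequence in any global $C$-invariant extension of $\tp(b/C)$, with $C$ a model, and $p=\tp(a,b/C)$, then $a\ind[K]_Cb$ if and only if $\bigcup_ip(x,b_i)$ is consistent.
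\end{enumerate}
\end{result}

\subsection{The Theory $T^R$}

Let $\cu M$ be the big model of $T$, and $\cu N=(\cu K,\cu E)$ that of $T^R$. As in [AGK2], Section 4.2, each $a\in\cu K$ is represented by a fixed function from a complete atomless probability space $(\Omega,\mu)$ into $\cu M$. We put $A(\omega)=\{a(\omega):a\in A\}$. The members of $\cu E$ are the measurable sets modulo null sets, ordered by $\sqsubseteq$, and the distance on $\cu K$ is $\mu\ev{a\ne b}$. Sets and tuples in $\cu N$ come from $\cu K$ unless they are called events. A \emph{model} in $\cu N$ is the part in $\cu K$ of a small elementary submodel.

Let $\sigma(A)$ be the $\sigma$-algebra generated by the events $\ev{\varphi(a)}$ with $a$ in $A$. A formula $\theta(u,z)$ is \emph{functional} if $T$ says that it has at most one solution $u$ for each $z$. It is \emph{algebraical} if $T$ gives some finite bound on the number of solutions.

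\begin{result}\label{f-TR}
\
\begin{enumerate}
\item {\rm(Fullness, [BK], Proposition 2.7)} In any model of $T^R$, each event has the form $\ev{a=b}$, and for all $\theta,b$ there is $a$ with $\ev{\theta(a,b)}=\ev{\exists u\,\theta(u,b)}$.
\item {\rm(Quantifier elimination, [BK], Theorem 2.9)} The type of a family consisting of random elements $A$ and some events is determined by the measures of the Boolean combinations of those events and the events $\ev{\varphi(a)}$, $a$ in $A$.
\item {\rm([AGK1]; see [AGK2], Section 4.3)} In $\cu N$, $\acl=\dcl$ in both sorts. The events definable over $A$ form $\sigma(A)$. The set $\dcl(A)\subseteq\cu K$ is the metric closure of the set of $e$ with $\ev{\theta(e,a)}=\top$ for some functional $\theta$ and some $a$ in $A$.
\item {\rm[Be1]} The theory of the probability algebra $\cu E$ is stable and eliminates quantifiers. Its forking independence is conditional independence.
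\end{enumerate}
\end{result}

Write $A\ind[\BB]_CB$ if $\sigma(AC)$ and $\sigma(BC)$ are conditionally independent over $\sigma(C)$. Write $a\approx_Da'$ if $\ev{\varphi(a,d)}=\ev{\varphi(a',d)}$ for all $\varphi$ and all $d$ in $D$, and similarly for infinite tuples. This implies $a\equiv_Da'$.

A \emph{requirement} is a condition of the form $\sa E\sqsubseteq\ev{\varphi(x,b)}$ with $\sa E\in\cu E$. A tuple in $\cu M$ \emph{meets it at $\omega$} if $\omega\notin\sa E$ or the tuple satisfies $\varphi(x,b(\omega))$. Note that $x\approx_Da$ is a set of requirements.

\begin{lemma}\label{l-compact}
Let $\Sigma$ be a small set of requirements. Suppose that for each finite $\Sigma_0\subseteq\Sigma$ and almost every $\omega$, some tuple in $\cu M$ meets all of $\Sigma_0$ at $\omega$. Then $\Sigma$ is satisfied in $\cu N$.
\end{lemma}

\begin{proof}
Write each event $\sa E$ in $\Sigma_0$ as $\ev{e=e'}$, and apply fullness to the conjunction of the formulas $e=e'\to\varphi(x,b)$. Then use saturation.
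\end{proof}

The letter $s$ ranges over countable subsets of $\cu K$, and $A_s=A\cap s$. A \emph{club} is a cofinal family of such sets that is closed under unions of countable chains. Countable intersections of clubs are clubs. We also use \emph{diagonal intersection}: if for each $b$ a statement $P(b,s)$ holds for club many $s$, then club many $s$ satisfy $P(b,s)$ for all $b$ in $s$. If $H$ is a model in $\cu N$, then $H_s(\omega)\prec\cu M$ a.s.\ for club many $s$, by fullness in $H$ and the Tarski--Vaught test.

\section{Pointwise Independence}

\subsection{The General Case}

\begin{df}
A ternary relation $\ind[I]$ over $\cu M$ is \emph{admissible} if it is invariant and monotone, has strong finite character, and is \emph{Borel}. The last condition means that for finite $x,y$ and countable (possibly finite) $w$, the types $\tp(a,b,d)\in S_{xyw}(T)$ with $a\ind[I]_db$ form a Borel set.
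\end{df}

For the rest of this subsection $\ind[I]$ is admissible.

\begin{df}
In $\cu N$, $A\ind[I\omega]_CB$ means that for club many $s$,
\[A_s(\omega)\ind[I]_{C_s(\omega)}B_s(\omega)\quad\text{a.s.}\]
\end{df}

This is a countable approximation in the sense of Kueker [Ku].

\begin{rmk}\label{r-compare}
Definition 6.1.1 of [AGK2] asks instead that for all countable $A'\subseteq A$ and $B'\subseteq B$, cofinally many countable $D\subseteq C$ satisfy $A'(\omega)\ind[I]_{D(\omega)}B'(\omega)$ a.s. Our condition implies theirs by monotonicity.

The converse holds if $\ind[I]$ has the \emph{countable union property}, that is, if on countable sets, independence over each term of an increasing sequence of bases implies independence over the union. Indeed, for finite $A',B'$ the cofinal family of sets $D$ is then a club. Diagonal intersection and strong finite character give our condition.

The relations $\ind[a]$, $\ind[d]$, $\ind[\th]$ have the countable union property ([AGK2], Corollary 6.2.2 and Lemmas 3.2.6, 3.2.10). So for them the two definitions agree.
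\end{rmk}

In $\cu M$, for $c$ in $C$, say that $\varphi(x,b,c)$ \emph{$I$-forks over $C$} if no $a$ that satisfies it has $a\ind[I]_Cb$. By strong finite character, $A\ind[I]_CB$ holds if and only if no tuple in $A$ satisfies such a formula with $b$ in $B$. The next lemma defines the event that a formula $I$-forks, even when the base is uncountable.

\begin{lemma}\label{l-stabilize}
Let $C\subseteq\cu K$ be small, $c$ a tuple in $C$, $b$ a tuple in $\cu K$, and $\varphi(x,y,z)$ a formula. There is an event $\sa F_\varphi(b,c/C)\in\sigma(bC)$ which, for club many $s$, is equal modulo null sets to
\[\{\omega:\varphi(x,b(\omega),c(\omega))\text{ $I$-forks over }C_s(\omega)\}.\]
\end{lemma}

\begin{proof}
For a countable tuple $w$ of variables, let $Y\subseteq S_{yzw}(T)$ consist of the types $\tp(b',c',d')$ such that $\varphi(x,b',c')$ $I$-forks over $c'd'$. The complement of $Y$ is the image, under restriction, of the Borel set
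\[\{\tp(a',b',c',d'):\cu M\models\varphi(a',b',c')\text{ and }a'\ind[I]_{c'd'}b'\}.\]
By strong finite character this set meets each fiber in a compact set. A Borel set with compact sections has a Borel projection ([Kec], Theorem 18.18), so $Y$ is Borel. This proves the lemma for countable $C$.

Let $C$ be uncountable and $w=(w_i)_{i\in\BN}$. Let $L^*$ have a $k$-ary relation symbol $R_\psi$ for each $L$-formula $\psi(y,z,v_1,\dots,v_k)$ with $k\ge1$. Code $q\in S_{yzw}(T)$ by the $L^*$-structure on $\BN$ in which $R_\psi(i_1,\dots,i_k)$ holds when $\psi(y,z,w_{i_1},\dots,w_{i_k})\in q$. The coding is a homeomorphism onto a compact set, and the image of $Y$ is a Borel set closed under isomorphism. By the L\'opez-Escobar theorem ([Kec], Theorem 16.8), that image is the set of models on $\BN$ of a sentence $\chi$ of $L^*_{\omega_1\omega}$.

Let $\cu C_{s,\omega}$ be the $L^*$-structure with universe $C_s$ in which $R_\psi(d)$ holds when $\cu M\models\psi(b(\omega),c(\omega),d(\omega))$. If $C_s$ is infinite and contains $c$, the set in the statement is $\{\omega:\cu C_{s,\omega}\models\chi\}$. So it suffices to prove the following by induction on the subformulas $\theta$ of $\chi$: for each $d$ in $C$, there is $\theta^*(d)\in\sigma(bC)$ which equals $\{\omega:\cu C_{s,\omega}\models\theta(d)\}$ for club many $s$.

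For $R_\psi(d)$ take $\ev{\psi(b,c,d)}$, and for an equation take $\top$ or $\bot$. Negations and countable conjunctions are immediate. For $\exists v\,\theta(v,d)$, take the supremum of the events $\theta^*(e,d)$, $e\in C$. In a probability algebra this is already the supremum over a countable set $C'\subseteq C$. For club many $s$ we have $C'\subseteq s$ and, by diagonal intersection, the inductive statement holds at $s$ for all $(e,d)$ with $e\in C_s$. This completes the induction.
\end{proof}

Given $C$, call $s$ \emph{good} if the equality in Lemma \ref{l-stabilize} holds at $s$ for all $\varphi$, all $b$ in $s$, and all $c$ in $C_s$. Club many $s$ are good.

\begin{prop}\label{p-pointwise}
$A\ind[I\omega]_CB$ holds if and only if
\begin{equation}\label{e-free}
\sa F_\varphi(b,c/C)\sqsubseteq\ev{\neg\varphi(a,b,c)}
\end{equation}
for all $\varphi$ and all $a,b,c$ in $A,B,C$ respectively. The relation $\ind[I\omega]$ is invariant and monotone and has strong finite character. It inherits each of normality, symmetry, transitivity, and base monotonicity from $\ind[I]$.
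\end{prop}

\begin{proof}
For good $s$, we have $A_s(\omega)\ind[I]_{C_s(\omega)}B_s(\omega)$ a.s.\ exactly when \eqref{e-free} holds for all tuples in $A_s,B_s,C_s$. This gives the equivalence. Strong finite character follows, since $\sa F_\varphi(b,c/C)\in\sigma(bC)$ makes \eqref{e-free} a closed condition on $\tp(a/bC)$.

An automorphism of $\cu N$ preserves clubs. It also preserves the distribution of the type in $\cu M$ of any countable tuple of random elements. As $\ind[I]$ is Borel, invariance follows. The other properties are checked at each $\omega$, after intersecting two clubs.
\end{proof}

\begin{thm}\label{t-pointwise}
Let $\ind[I]$ be admissible, and let $A,B,B',C\subseteq\cu K$ be small.
\begin{enumerate}
\item Suppose that $\ind[I]$ has full existence, or that $\ind[I]$ has full existence over models and $C$ is a model. Then some $A'\approx_CA$ satisfies $A'\ind[I\omega]_CB$.
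\item Suppose that $\ind[I]$ has extension, $A\ind[I\omega]_CB$, and $B\subseteq B'$. Then some $A'\approx_{BC}A$ satisfies $A'\ind[I\omega]_CB'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take a tuple $X$ of variables indexed by $A$. Let $\Sigma$ consist of the requirements $X\approx_CA$, together with
\[\sa F_\varphi(b,c/C)\sqsubseteq\ev{\neg\varphi(x,b,c)}\qquad(x\text{ in }X,\ b\text{ in }B,\ c\text{ in }C).\]
Given a finite $\Sigma_0\subseteq\Sigma$, choose a good $s$ containing all the elements of $ABC$ that it involves. If $C$ is a model, arrange also that $C_s(\omega)\prec\cu M$ a.s. For almost every $\omega$, full existence gives a realization of $\tp(A_s(\omega)/C_s(\omega))$ that is $I$-independent from $B_s(\omega)$ over $C_s(\omega)$. Since $s$ is good, it meets $\Sigma_0$ at $\omega$. By Lemma \ref{l-compact}, some $A'$ satisfies $\Sigma$, and Proposition \ref{p-pointwise} gives $A'\ind[I\omega]_CB$.

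(2) Use the requirements $X\approx_{BC}A$, and let $b$ range over $B'$. Choose $s$ so that, in addition, $A_s(\omega)\ind[I]_{C_s(\omega)}B_s(\omega)$ a.s. Now argue as before, applying extension at each $\omega$.
\end{proof}

\subsection{Special Cases}

\begin{prop}\label{p-admissible}
The relations $\ind[a]$, $\ind[d]$, and $\ind[\th]$ over $\cu M$ are admissible. If $T$ is NSOP$_1$, so is $\ind[K]$.
\end{prop}

\begin{proof}
Invariance and monotonicity are standard. For the first three relations, we show that dependence is a countable union of conditions asserting the existence of witnesses to a partial type. By compactness each such condition defines a closed set of types, so the relation is Borel.

The relation $a\ind[a]_Cb$ fails exactly when, for some algebraical $\chi,\psi$ and some $c$ in $C$, an element $e\notin\acl(C)$ satisfies $\chi(e,a,c)\wedge\psi(e,b,c)$. This has the required form. We may choose $\psi$ to isolate $\tp(e/bC)$, and then $\exists u(\chi(u,x,c)\wedge\psi(u,b,c))$ witnesses strong finite character.

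For $\ind[d]$, strong finite character is part of the definition. For fixed $k$, the statement that $\varphi(x,b,c)$ $k$-divides over $C$ asserts the existence of witnesses to a partial type.

By definition, $A\ind[\th]_CB$ says that for every small algebraically closed $D\supseteq BC$, some $A'\equiv_{BC}A$ satisfies $\acl(A'Cd)\cap D\subseteq\acl(Cd)$ for all $d$ in $D$. By compactness, this fails exactly when a formula of $\tp(A/BC)$ implies a finite disjunction of formulas $\chi_i(e_i,x,d_i,c)$, where $\chi_i$ is algebraical in its first variable and $e_i\notin\acl(Cd_i)$. Both required properties follow.

For $\ind[K]$, only the Borel condition remains. Enumerating a model $C$ is a Borel condition on a type. So is being a $C$-indiscernible sequence $(b_i)$ with each $\tp(b_i/Cb_{<i})$ finitely satisfiable in $C$. Such sequences are the Morley sequences of global coheirs. By Result \ref{f-FO}(3), independence and dependence over $C$ can each be expressed by the existence of such a sequence with a Borel property. Both are thus analytic, and Suslin's theorem shows that they are Borel.
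\end{proof}

\begin{cor}\label{c-questions}
For every $T$, the relation $\ind[a\omega]$ has full existence and extension for all small sets. So does $\ind[d\omega]$ if $T$ is simple, and so does $\ind[\th\omega]$ if $T$ is real rosy.
\end{cor}

\begin{proof}
In each case the relation over $\cu M$ has both properties. Apply Theorem \ref{t-pointwise} and Proposition \ref{p-admissible}.
\end{proof}

By Remark \ref{r-compare}, this answers Questions 6.2.6 and 6.2.7 of [AGK2].

\section{Haar Independence}

We now define $\ind[h]$. Its purpose is to make the strong types of $a(\omega)$ and $b(\omega)$ uniformly distributed relative to one another (see Example \ref{ex-two}), which explains the name. No Galois groups are needed in the construction.

\subsection{Coarse Predicates}

A \emph{predicate over $C$} is a continuous real function $\Phi$ on a type space $S_{xy}(C)$ of $\cu N$, with $x,y$ finite. We write $\Phi(a,b)$ for its value at $\tp(a,b/C)$. It is uniformly continuous in $a$ and $b$.

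\begin{df}
A predicate $\Phi$ over $C$ is \emph{coarse over $C$} if $\Phi(a,b)=\Phi(a',b)$ whenever $a\approx_Ha'$ for some model $H\supseteq C$.
\end{df}

Coarseness is preserved by enlarging $C$, by adding or identifying variables, and by substituting elements of $C$ for variables. The basic example is $\mu\ev{\varphi(x,c)\wedge\psi(y,c)}$ with $c$ in $C$.

\begin{lemma}\label{l-coarse}
Let $\Phi$ be coarse over $C$, and let $H\supseteq C$ be a model.
\begin{enumerate}
\item $\Phi(a,b)$ is determined by the numbers $\mu\ev{\varphi(a,h)\wedge\psi(b,h)}$, where $\varphi,\psi$ are formulas and $h$ is in $H$.
\item $\Phi$ remains coarse when the roles of $x$ and $y$ are exchanged.
\item If $(a_i,b_i)_{i\in\BN}$ satisfies $\Phi(a_i,b_j)=\alpha$ for $i>j$ and $\Phi(a_i,b_j)=\beta$ for $i<j$, then $\alpha=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sa e(a)$ be the family of events $\ev{\varphi(a,h)}$, indexed by $\varphi$ and $h$.

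(1) If $(a,b)$ and $(a',b')$ give the same numbers, then $(\sa e(a),b)\equiv_H(\sa e(a'),b')$ by quantifier elimination. Let $\tau\in\Aut(\cu N/H)$ witness this. Then $\sa e(\tau a)=\sa e(a')$, that is, $\tau a\approx_Ha'$. So $\Phi(a,b)=\Phi(\tau a,b')=\Phi(a',b')$.

(2) If $b\approx_Hb'$, then $(a,b)$ and $(a,b')$ give the same numbers.

(3) By Ramsey's theorem and compactness we may take the sequence to be $H$-indiscernible. Then $(\sa e(a_i),\sa e(b_i))_i$ is an indiscernible sequence in the stable structure $\cu E$, hence an indiscernible set. So $(a_1,b_0)$ and $(a_0,b_1)$ give the same numbers.
\end{proof}

\begin{lemma}\label{l-separate}
Let $E$ be an equivalence relation on $\cu K^n$ that is type-definable over $C$ and contains $\approx_H$ for every model $H\supseteq C$. Suppose $\Phi(a,b)=\Phi(a',b)$ for all $\Phi$ coarse over $C$ and all $b$ in $B$. Then some $a''\equiv_{BC}a'$ is $E$-equivalent to $a$.
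\end{lemma}

\begin{proof}
By compactness we may assume that $B$ is a finite tuple $b$. For $p,p'\in S_{xy}(C)$, put $p\sim p'$ if there are $(u,v)\models p$ and $(u',v)\models p'$ with $uEu'$. This relation is closed by compactness, and it is an equivalence relation by homogeneity. Thus the quotient is compact Hausdorff. Continuous functions on the quotient give coarse predicates, so Urysohn's lemma shows that $\tp(a,b/C)\sim\tp(a',b/C)$. Take witnesses $u,u',v$, and let $a''$ be the image of $u'$ under an automorphism over $C$ that sends $(u,v)$ to $(a,b)$.
\end{proof}

\subsection{Balanced Types}

A \emph{global type} is a type over $\cu N$ in a small tuple of variables. If $r$ is a global type and $x$ is among its variables, $\Phi(r,b)$ is the value that $r$ gives to $\Phi(x,b)$.

\begin{df}
A global type $r$ is \emph{balanced over $C$} if $\Phi(r,b)=\Phi(r,b')$ whenever $\Phi$ is coarse over $C$ and $b\equiv_Cb'$.
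\end{df}

The balanced types form a closed $\Aut(\cu N/C)$-invariant set. The next proposition is what allows us to impose balance together with any pointwise condition. Its first step follows the argument of Namioka and Asplund [NA]. Its second step adapts the mixing idea behind Ben Yaacov's theorem that types in $T^R$ are Lascar types [Be2].

\begin{prop}\label{p-balanced}
Every nonempty closed $\Aut(\cu N/C)$-invariant set $X$ of global types contains a type that is balanced over $C$.
\end{prop}

\begin{proof}
By Zorn's lemma we may assume that $X$ is minimal. We show that all its members are balanced. Fix $\Phi(x,y)$ coarse over $C$, and a model $H\supseteq C$.

\emph{Step 1: $X$ is totally bounded in the pseudometric}
\[d_\Phi(r,r')=\sup_b|\Phi(r,b)-\Phi(r',b)|.\]
Let $\varepsilon>0$. By Lemma \ref{l-coarse}(1) and compactness of $S_{xy}(H)$, there are $\delta>0$ and formulas $\varphi_i(x),\psi_i(y)$, $i<n$, with parameters in $H$, having the following property. If two types over $H$ give values within $\delta$ of each other to every $\mu\ev{\varphi_i\wedge\psi_i}$, then they give values within $\varepsilon$ of each other to $\Phi$.

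For $r\in X$, the value that $r$ gives to $\mu(\ev{\varphi_i(x)}\sqcap\sa E)$ is an additive function of $\sa E\in\cu E$ dominated by $\mu$. It therefore has a density $v_i(r)$ with values in $[0,1]$. The map $v=(v_i)_{i<n}$ from $X$ into the Hilbert space $L^2(\mu)^n$ is bounded. It is weakly continuous because simple functions are dense.

Let $m=\sup_X\|v\|^2$. Choose $r_0\in X$ with $\|v(r_0)\|^2>m-\delta^2/8$, and put
\[U=\{r\in X:\langle v(r),v(r_0)\rangle>m-\delta^2/8\}.\]
Then $U$ is a nonempty open subset of $X$, and $\|v(r)-v(r_0)\|^2<\delta^2/4$ on $U$. So for $r,r'\in U$ and every $b$, the integrals of $v_i(r)$ and $v_i(r')$ over $\ev{\psi_i(b)}$ differ by less than $\delta$. Hence $U$ has $d_\Phi$-diameter at most $\varepsilon$. By minimality the translates of $U$ under $\Aut(\cu N/C)$ cover $X$, and by compactness finitely many do. They all have the same diameter, which proves Step 1.

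\emph{Step 2: if $b_0\equiv_Cb_1$, then $\rho(b_0,b_1)=0$, where}
\[\rho(b,b')=\sup_{r\in X}|\Phi(r,b)-\Phi(r,b')|.\]
The pseudometric $\rho$ is $\Aut(\cu N/C)$-invariant. It is totally bounded, because by Step 1 it is uniformly approximated by maxima over finitely many $r$. So $\rho$ vanishes between the terms of any $C$-indiscernible sequence.

Fix $n\ge2$ and choose $b_2,\dots,b_n$ with $(b_i,b_{i+1})\equiv_C(b_0,b_1)$ for all $i<n$. By saturation there are independent random variables $J,J_1,J_2,\dots$, uniform on $\{0,\dots,n-1\}$ and jointly independent of $\sigma(Cb_0\cdots b_n)$. Let $b_J$ be the tuple that agrees with $b_i$ on the event $J=i$; it exists by Lemma \ref{l-compact}. Use the same notation for other random indices, and let $J'$ be $J+1$ reduced modulo $n$.

By quantifier elimination, both $b_J,b_{J_1},b_{J_2},\dots$ and $b_{J'},b_{J_1},b_{J_2},\dots$ are $C$-indiscernible, and $(b_J,b_{J+1})\equiv_C(b_0,b_1)$. Thus $\rho(b_J,b_{J'})=0$, and
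\[\rho(b_0,b_1)=\rho(b_J,b_{J+1})=\rho(b_{J'},b_{J+1}).\]
The tuples $b_{J'}$ and $b_{J+1}$ agree outside an event of measure $1/n$. Since $\Phi$ is uniformly continuous, the right side tends to $0$ as $n\to\infty$.
\end{proof}

In particular, every type over $C$ has a global extension balanced over $C$. The following lemma is the symmetry argument of local stability theory (compare [BU]).

\begin{lemma}\label{l-generic}
Let $r$ and $t$ be global extensions of $\tp(a/C)$ and $\tp(b/C)$ that are balanced over $C$, and let $\Phi$ be coarse over $C$. Then $\Phi(r,b)=\Phi(a,t)$.
\end{lemma}

\begin{proof}
Choose inductively $a_i$ realizing $r$ over $Cb_{<i}$, and $b_i$ realizing $t$ over $Ca_{\le i}$. Then $\Phi(a_i,b_j)=\Phi(r,b)$ for $i>j$. By Lemma \ref{l-coarse}(2), $\Phi(a_i,b_j)=\Phi(a,t)$ for $i<j$. Apply Lemma \ref{l-coarse}(3).
\end{proof}

We denote this common value by $\Phi^C(a,b)$. It does not depend on $r$ or $t$, so it depends only on $\tp(a/C)$ and $\tp(b/C)$.

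\subsection{Properties of Haar Independence}

\begin{df}
$A\ind[h]_CB$ means that $\tp(A/BC)$ has a global extension that is balanced over $C$.
\end{df}

\begin{prop}\label{p-h}
\
\begin{enumerate}
\item $A\ind[h]_CB$ if and only if $\Phi(a,b)=\Phi^C(a,b)$ for all $\Phi$ coarse over $C$, all $a$ in $A$, and all $b$ in $B$.
\item $\ind[h]$ has invariance, monotonicity, strong finite character, normality, symmetry, and transitivity.
\item $\ind[h]$ implies $\ind[\BB]$, and the two relations agree over models.
\item $\ind[a\omega]\wedge\ind[h]$ implies $\ind[a]$ in $\cu N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The forward direction is immediate. For the converse, compactness allows us to assume that $A$ is a finite tuple $a$. Let $uEu'$ mean that $\Phi(u,d)=\Phi(u',d)$ for all coarse $\Phi$ and all $d$ in $\cu K$. This relation satisfies the hypotheses of Lemma \ref{l-separate}.

Given $B'\supseteq BC$, let $a_1$ realize over $B'$ a balanced extension of $\tp(a/C)$. For $b$ in $B$ we have $\Phi(a_1,b)=\Phi^C(a,b)=\Phi(a,b)$. So some $a_2\equiv_{BC}a$ is $E$-equivalent to $a_1$. Then $\Phi(a_2,d)=\Phi(a_2,d')$ whenever $d\equiv_Cd'$ are in $B'$. By compactness, $\tp(a/BC)$ has a balanced extension.

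(2) Invariance, monotonicity, and normality follow from the definition. Symmetry follows from (1) and Lemma \ref{l-generic}. The first clause of strong finite character follows from (1). The second holds because the balanced types form a compact set.

For transitivity we may use symmetry and assume $D\subseteq C\subseteq B$, $A\ind[h]_DC$, and $A\ind[h]_CB$. The global extensions of $\tp(A/C)$ that are balanced over $D$ form a nonempty closed $\Aut(\cu N/C)$-invariant set. By Proposition \ref{p-balanced}, one of them, $r$, is also balanced over $C$. Let $r'$ be a global extension of $\tp(A/B)$ balanced over $C$. By Lemma \ref{l-generic}, $r$ and $r'$ agree on every predicate that is coarse over $C$, and so on every predicate that is coarse over $D$. Hence $r'$ is balanced over $D$, and $A\ind[h]_DB$.

(3) Let $X$ be the set of global extensions of $\tp(A/C)$ that give the value
\[\int_{\sa E}\mu\big(\ev{\varphi(a,c)}\mid\sigma(C)\big)\,d\mu\]
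to $\mu(\ev{\varphi(x,c)}\sqcap\sa E)$, for all $\varphi$, all $c$ in $C$, all $\sa E\in\cu E$, and all $a$ in $A$ with corresponding variables $x$. This set is closed and $\Aut(\cu N/C)$-invariant.

It is also nonempty. Given a small algebra of events, Result \ref{f-TR}(4) provides a copy over $\sigma(C)$ of the family $(\ev{\varphi(a,c)})_{\varphi,a,c}$ that is independent of that algebra over $\sigma(C)$. By quantifier elimination, the copy is the image of the family under an automorphism over $C$. The image of $A$ satisfies the conditions for $\sa E$ in the given algebra, and compactness applies.

So $X$ contains a balanced type. It follows that for $\Phi=\mu\ev{\varphi(x,c)\wedge\psi(y,c)}$, the value $\Phi^C(a,b)$ is the above integral with $\sa E=\ev{\psi(b,c)}$. By (1), $\ind[h]$ implies $\ind[\BB]$.

Conversely, let $C$ be a model and $a\ind[\BB]_Cb$. Take $a'\equiv_Ca$ with $a'\ind[h]_Cb$. Then $a'\ind[\BB]_Cb$, so $(a,b)$ and $(a',b)$ give the same numbers in Lemma \ref{l-coarse}(1) with $H=C$. Therefore $\Phi(a,b)=\Phi(a',b)=\Phi^C(a,b)$ for all coarse $\Phi$.

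(4) Assume $A\ind[a\omega]_CB$ and $A\ind[h]_CB$. By (3), $\sigma(AC)\cap\sigma(BC)=\sigma(C)$. By Result \ref{f-TR}(3), it remains to show that each $e\in\dcl(AC)\cap\dcl(BC)$ is in $\dcl(C)$.

For large enough $s$, $e(\omega)$ is a.s.\ definable over both $A_s(\omega)C_s(\omega)$ and $B_s(\omega)C_s(\omega)$. So for some $s$, $e(\omega)\in\acl(C_s(\omega))$ a.s. Given $\varepsilon>0$, we can therefore find a functional $\theta$, an algebraical $\chi$, and tuples $a$ in $A$ and $c$ in $C$, such that the predicate
\[\Phi(x,u)=\mu\ev{\theta(u,x,c)\wedge\chi(u,c)}\]
satisfies $\Phi(a,e)>1-\varepsilon$.

This predicate is coarse over $C$. Indeed, a model $H\supseteq C$ contains, by fullness, elements $h_1,\dots,h_k$ that a.s.\ include all solutions of $\chi(u,c)$. The event defining $\Phi$ is then the union of the events $\ev{u=h_i}\sqcap\ev{\theta(h_i,x,c)\wedge\chi(h_i,c)}$.

Let $e'\equiv_Ce$, and let $a'$ realize over $BCee'$ a balanced extension of $\tp(a/BC)$. Since $e\in\dcl(BC)$,
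\[\Phi(a',e')=\Phi(a',e)=\Phi(a,e)>1-\varepsilon.\]
As $\theta$ is functional, $\mu\ev{e\ne e'}<2\varepsilon$. Since $\varepsilon$ was arbitrary, $e'=e$. Thus $e\in\dcl(C)$.
\end{proof}

\section{Independence in $T^R$}

\subsection{The Transfer Theorem}

\begin{df}
For admissible $\ind[I]$, let $A\ind[IR]_CB$ mean that $A\ind[I\omega]_CB$ and $A\ind[h]_CB$.
\end{df}

\begin{thm}\label{t-main}
Let $\ind[I]$ be an admissible relation for $T$. Then $\ind[IR]$ is invariant and monotone, has strong finite character, and implies $\ind[\BB]$. Moreover, on all small sets:
\begin{enumerate}
\item $\ind[IR]$ inherits from $\ind[I]$ each of normality, symmetry, transitivity, full existence, full existence over models, extension, and anti-reflexivity.
\item If $\ind[I]$ has symmetry and full existence, then $\ind[IR]$ has local character with bound $(|A|+\aleph_0)^+$.
\item If $\ind[I]$ implies $\ind[a]$ in $\cu M$, then $\ind[IR]$ implies $\ind[a]$ in $\cu N$.
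\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{p-pointwise} and \ref{p-h} give the first assertion, part (3), and the transfer of normality, symmetry, and transitivity. Part (2) will follow from (1) and Remark \ref{r-coheir}.

\emph{Anti-reflexivity.} Suppose $\ind[I]$ is anti-reflexive and $a\ind[IR]_Ca$. For club many $s$ we have $a(\omega)\in\acl(C_s(\omega))$ a.s., so $a\ind[a\omega]_Ca$. By Proposition \ref{p-h}(4), $a\in\acl(C)$.

For the remaining axioms, call a global type \emph{free over $C$} if, for every $B'$, the realizations $A'$ of its restriction to $B'C$ satisfy $A'\ind[I\omega]_CB'$. By Proposition \ref{p-pointwise}, the free types form a closed $\Aut(\cu N/C)$-invariant set.

\emph{Full existence, in general or over models.} By Theorem \ref{t-pointwise}(1) and compactness, $\tp(A/C)$ has a global extension free over $C$. By Proposition \ref{p-balanced}, it has one that is also balanced over $C$. Any realization $A'$ of this type over $BC$ satisfies $A'\ind[IR]_CB$.

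\emph{Extension.} Let $A\ind[IR]_CB$ and $B\subseteq B'$. The global extensions of $\tp(A/BC)$ that are free over $C$ form a closed $\Aut(\cu N/BC)$-invariant set. It is nonempty by Theorem \ref{t-pointwise}(2) and compactness, so it contains a type balanced over $BC$. Let $A'$ realize that type over $B'C$. Then $A'\equiv_{BC}A$ and $A'\ind[I\omega]_CB'$. Also $A'\ind[h]_{BC}B'C$ and $A'\ind[h]_CBC$. Transitivity and symmetry of $\ind[h]$ give $A'\ind[h]_CB'$.
\end{proof}

\begin{cor}\label{c-alg}
For every $T$, the relation $\ind[aR]$ has symmetry, full existence, and all the axioms for a strict independence relation except perhaps base monotonicity. In particular, for all small $A,B,C$, a single $A'\equiv_CA$ satisfies
\[A'\ind[a]_CB,\qquad A'\ind[a\omega]_CB,\qquad A'\ind[\BB]_CB.\]
\end{cor}

\begin{proof}
Combine Theorem \ref{t-main}, Proposition \ref{p-admissible}, and Result \ref{f-FO}(1).
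\end{proof}

\subsection{The Independence Theorem}

For tuples in $\cu K$, let $uE_Cu'$ mean that for every countable $D\subseteq C$, $u(\omega)$ and $u'(\omega)$ a.s.\ have the same Lascar strong type over $D(\omega)$. This is an equivalence relation. It contains $\approx_H$ for each model $H\supseteq C$, because $H_s(\omega)\prec\cu M$ a.s.\ for club many $s$.

\begin{lemma}\label{l-lascar}
Suppose $T$ has an admissible relation $\ind[I]$ with symmetry, full existence, extension, and the independence theorem for Lascar strong types. Then $E_C$ is type-definable over $C$.
\end{lemma}

\begin{proof}
Work in $\cu M$ over a small set $D$. Call two tuples adjacent if they begin a $D$-indiscernible sequence. Lascar equivalence is the transitive closure of adjacency, and we show that three steps suffice.

By full existence there are arbitrarily long sequences of pairwise independent realizations of $\tp(a/D)$. Extract an indiscernible sequence by the Erd\H{o}s--Rado theorem. This shows that each $a$ is adjacent to some $\hat a$ with $\hat a\ind[I]_Da$. If $a,a'$ are Lascar equivalent and independent, the independence theorem applied to $\hat a$ and $\hat a'$ gives a tuple adjacent to both. If they are merely Lascar equivalent, use extension to choose $\hat a\ind[I]_Daa'$, and apply the previous case to $\hat a,a'$.

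By compactness, being within three steps over $D$ is equivalent to being within three steps over each finite $d$ in $D$. The latter is expressed by a set $\Theta_{|d|}(x,x',d)$ of formulas that depends only on the lengths of the tuples. So $E_C$ is defined by the conditions $\ev{\theta(u,u',c)}=\top$, for $c$ in $C$ and $\theta\in\Theta_{|c|}$.
\end{proof}

\begin{thm}\label{t-IT}
Let $\ind[I]$ be admissible, with symmetry and extension.
\begin{enumerate}
\item If $\ind[I]$ satisfies the independence theorem over models, so does $\ind[IR]$.
\item If $\ind[I]$ has full existence and satisfies the independence theorem for Lascar strong types, then $\ind[IR]$ satisfies the independence theorem over every small set.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $B_1\ind[IR]_CB_2$, $a_1\equiv_Ca_2$, and $a_i\ind[IR]_CB_i$. In case (1), where $C$ is a model, let $E$ be $\approx_C$. In case (2), let $E$ be $E_C$. Lemma \ref{l-separate} applies to $E$ in both cases. We are free to replace $a_i$ by any realization of $\tp(a_i/CB_i)$.

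By symmetry and extension for $\ind[IR]$, there is a model $H\supseteq CB_1$ with $H\ind[IR]_CB_2$, and we may assume $a_1\ind[IR]_CH$. Realizing a balanced extension of $\tp(a_1/H)$, we may also assume $a_1\ind[h]_CHB_2$. For coarse $\Phi$ and $b$ in $B_2$ we now have
\[\Phi(a_1,b)=\Phi^C(a_1,b)=\Phi^C(a_2,b)=\Phi(a_2,b).\]
So by Lemma \ref{l-separate} we may assume $a_1Ea_2$.

Let $\Sigma$ consist of the requirements $x\approx_Ha_1$ and $x\approx_{CB_2}a_2$, together with the requirements \eqref{e-free} that express $x\ind[I\omega]_CHB_2$. For club many $s$, the hypotheses of the independence theorem for $\ind[I]$ hold a.s.\ for the tuples $a_1(\omega),a_2(\omega)$ and the sets $H_s(\omega),(B_2)_s(\omega)$ over $C_s(\omega)$. Given a finite part of $\Sigma$, choose such an $s$ that is good and contains the parameters involved. The independence theorem in $\cu M$ then meets that part at almost every $\omega$. By Lemma \ref{l-compact}, some $a$ satisfies $\Sigma$.

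We have $a\equiv_{CB_i}a_i$ and $a\ind[I\omega]_CHB_2$. Since $a\approx_Ha_1$, every coarse $\Phi$ and every $b$ in $HB_2$ satisfy
\[\Phi(a,b)=\Phi(a_1,b)=\Phi^C(a_1,b)=\Phi^C(a,b).\]
Thus $a\ind[h]_CHB_2$, and so $a\ind[IR]_CB_1B_2$.
\end{proof}

\begin{cor}\label{c-simple}
If $T$ is simple, then $\ind[fR]$ has symmetry, full existence, all the axioms for a strict independence relation except perhaps base monotonicity, and the independence theorem over every small set. If $T$ is stable, then $\ind[fR]$ is forking independence in $\cu N$.
\end{cor}

\begin{proof}
The first statement follows from Result \ref{f-FO}(2) and Theorems \ref{t-main} and \ref{t-IT}.

Let $T$ be stable, $a_1\equiv_Ca_2$, and $a_i\ind[fR]_CB$. By Lemma \ref{l-separate}, we may move $a_2$ over $BC$ so that $a_1E_Ca_2$. Strong types in $\cu M$ are stationary, so $a_1\approx_{BC}a_2$. Hence each type over $C$ has exactly one $\ind[fR]$-independent extension to each $BC$. These extensions form a $C$-invariant global type, which therefore does not fork over $C$. Now $T^R$ is stable ([BK], Theorem 5.14), so the global nonforking extensions of a type over $C$ are conjugate over $C$ [BU]. The invariant one is thus the only one.
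\end{proof}

\begin{ex}\label{ex-two}
Let $T$ say that $\sim$ is an equivalence relation with two classes, both infinite. If $\ev{a\ne b\wedge a\sim b}=\top$, then $a\ind[f\omega]_\emptyset b$ and $a\ind[\BB]_\emptyset b$. The predicate $\Phi=\mu\ev{x\sim y}$ is coarse over $\emptyset$. An element $b'$ that is always in the class opposite to $b$ has the same type as $b$, and $\Phi(x,b)+\Phi(x,b')=1$. So $\Phi^\emptyset(a,b)=1/2$, whereas $\Phi(a,b)=1$, and $a\ind[h]_\emptyset b$ fails.

Thus $\ind[h]$ cannot be replaced by $\ind[\BB]$ in the description of forking, even if $\acl=\dcl$ in $T$. Proposition 6.4.6(4) of [AGK2] needs this correction.
\end{ex}

\subsection{Kim-Independence}

In this subsection $T$ is NSOP$_1$, and $\ind$ stands for $\ind[KR]$. By Result \ref{f-FO}(3) and Theorems \ref{t-main} and \ref{t-IT}, $\ind$ has strong finite character, normality, symmetry, transitivity, and extension. Over models it has full existence and the independence theorem. The deductions below are continuous versions of arguments of Chernikov and Ramsey [CR] and Kaplan and Ramsey [KR2]; see also [DK].

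An increasing chain of models is \emph{continuous} if each limit term is the closure of the union of the earlier terms.

\begin{lemma}\label{l-chain}
Let $\kappa$ be a small uncountable regular cardinal, and $(H_i)_{i<\kappa}$ a continuous chain of models of density less than $\kappa$. For each $a$ there is a limit $i<\kappa$ such that $b\ind_{H_i}a$ for all $b$ in $\bigcup_jH_j$.
\end{lemma}

\begin{proof}
The type spaces over $aH_j$ have bases of size less than $\kappa$. So there is $f(j)<\kappa$ such that every open set of types over $aH_j$ that is realized in the union of the chain is realized in $H_{f(j)}$. Take a limit $i$ closed under $f$, and apply Remark \ref{r-coheir}(1).
\end{proof}

\begin{thm}\label{t-kim}
Let $T$ be NSOP$_1$, let $H$ be a model in $\cu N$, and let $p=\tp(a,b/H)$. The following are equivalent.
\begin{enumerate}
\item $a\ind[K\omega]_Hb$ and $a\ind[\BB]_Hb$.
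\item $\bigcup_ip(x,b_i)$ is consistent for every Morley sequence $(b_i)$ of a global $H$-invariant extension of $\tp(b/H)$. That is, $\tp(a/Hb)$ does not Kim-divide over $H$.
\item $\bigcup_ip(x,b_i)$ is consistent for some such sequence.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{p-h}(3), condition (1) says that $a\ind_Hb$.

\emph{Claim.} Let $(b_i)_{i\in\BN}$ be $H$-indiscernible, with $b_0\equiv_Hb$ and $b_i\ind_Hb_{<i}$. Then $a\ind_Hb$ if and only if $\bigcup_ip(x,b_i)$ is consistent.

If $a\ind_Hb$, induction with the independence theorem gives, for each $n$, a realization of $\bigcup_{i<n}p(x,b_i)$ that is independent from $b_{<n}$ over $H$.

For the converse, let $\kappa=(|H|+\aleph_0)^+$ and stretch the sequence to length $\kappa$. Build a continuous chain of models $H_i\supseteq Hb'_{<i}$ of density less than $\kappa$, together with a sequence $(b'_i)\equiv_H(b_i)$ such that $b'_i\ind_HH_i$. Extension provides $b'_i$ at each stage. Let $a'$ realize $\bigcup_ip(x,b'_i)$. By Lemma \ref{l-chain}, $b'_i\ind_{H_i}a'$ for some $i$. Then $H_ia'\ind_{H_i}b'_i$ and $H_i\ind_Hb'_i$, so transitivity gives $a'\ind_Hb'_i$. By invariance, $a\ind_Hb$. This proves the Claim.

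By Remark \ref{r-coheir}(1), the Claim applies to Morley sequences of global coheirs, and these exist in every type over $H$. Now let $q$ be any global $H$-invariant type, and let $u$ realize $q$ over $Hd$. A realization of $q$ over $H$ and a coheir sequence in $\tp(d/H)$ witnesses the consistency condition in the Claim, so $u\ind_Hd$. Thus the Claim applies to the Morley sequences of all global $H$-invariant types, which proves the theorem.
\end{proof}

Since $\ind$ has extension, Kim-forking and Kim-dividing agree over models in $\cu N$. So (1) describes Kim-independence in $T^R$.

A continuous theory has SOP$_1$ if there are a nonnegative formula $\Psi(x,y)$, a number $\varepsilon>0$, and tuples $(b_\eta)_{\eta\in2^{<\BN}}$ with two properties. The conditions $\Psi(x,b_\eta)=0$ along any branch are consistent, and
\begin{equation}\label{e-sop}
\inf_x\max(\Psi(x,b_\nu),\Psi(x,b_{\eta1}))\ge\varepsilon\quad\text{whenever $\nu$ extends $\eta0$.}
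\end{equation}

\begin{cor}
If $T$ is NSOP$_1$, then so is $T^R$.
\end{cor}

\begin{proof}
Suppose $\Psi$ has SOP$_1$ in $T^R$. Every event has the form $\ev{u=v}$, so we may assume that all variables range over $\cu K$. By compactness, take the tree to be indexed by $2^{<\lambda}$, where $\lambda=(2^{\aleph_0})^+$.

We build a continuous chain $(H_i)_{i<\omega_1}$ of separable models and an increasing sequence of nodes $\eta_i$, taking unions of nodes at limits. There are at most $2^{\aleph_0}$ types over $H_i$. So for some $\alpha<\beta<\lambda$, the tuples $d_i=b_{\eta_i0^\alpha1}$ and $c_i=b_{\eta_i0^\beta1}$ have the same type over $H_i$. Put $\eta_{i+1}=\eta_i0^\beta1$, and let $H_{i+1}\supseteq H_ic_id_i$. The $c_i$ lie on a branch, so some $a$ has $\Psi(a,c_i)=0$ for all $i$. The inequality in \eqref{e-sop} holds for each pair $d_k,d_i$ with $k<i$.

Take a limit $i$ as in Lemma \ref{l-chain}, so that $a\ind_{H_i}c_i$. Let $(c,d)$ realize the limit of the types $\tp(c_k,d_k/H_iad_i)$, $k<i$, along an ultrafilter on $i$ that contains the final segments. Then $c\equiv_{H_i}d$ and $\Psi(a,c)=0$, and the inequality in \eqref{e-sop} holds for $d,d_i$. By Remark \ref{r-coheir}(1), $a\ind_{H_i}c$ and $d\ind_{H_i}d_i$.

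Choose $a_1,a_2$ with $(a_1,d)\equiv_{H_i}(a,c)$ and $(a_2,d_i)\equiv_{H_i}(a,c_i)$. The independence theorem gives $a'$ with $\Psi(a',d)=\Psi(a',d_i)=0$, a contradiction.
\end{proof}

\subsection{Limits of the Transfer Theorem}

\begin{ex}
Strong finite character cannot be weakened to finite character in Theorem \ref{t-pointwise}. Let $T$ be the model completion of the empty theory with ternary relations $R_n$, $n\in\BN$. Declare $A\ind[I]_CB$ true when $C$ is uncountable. For countable $C$, let it mean that for all elements $a\in A\setminus C$ and $b\in B\setminus C$, we have $a\ne b$ and $\{(c,n):c\in C,\ R_n(a,b,c)\}$ is the graph of an injection $C\to\BN$. This relation is invariant, monotone, and Borel. It has finite character on both sides, and it has full existence by quantifier elimination.

In $\cu N$, take elements $a$, $b$, and $c_i$ for $i<\omega_1$, any two of which are a.s.\ distinct. Let $C=\{c_i:i<\omega_1\}$. Suppose $a'\equiv_Ca$ and $a'\ind[I\omega]_Cb$. For each $n$ the events $\ev{R_n(a',b,c_i)}$, $i<\omega_1$, are pairwise disjoint, so only countably many have positive measure. But for each $i$, one of these events has positive measure for some $n$. This is impossible, so $\ind[I\omega]$ lacks full existence.
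\end{ex}

\begin{ex}
Base monotonicity cannot be added to Theorem \ref{t-main}. Let $T=\DLO$, the theory of dense linear order without endpoints, where $\ind[a]$ has base monotonicity. We show that no invariant relation over $\cu N$ that implies $\ind[a]$ has both base monotonicity and local character.

Let $\kappa$ be any small infinite regular cardinal, and let $\sa E_i$, $i<\kappa$, be independent events of measure $1/2$. By Lemma \ref{l-compact} there are elements $b_i$, $i\le\kappa$, such that $b_j<b_i$ on $\sa E_i$ and $b_j>b_i$ off $\sa E_i$ whenever $i<j$. Indeed, finitely many of these requirements are met at any $\omega$ by choosing points in nested intervals. Put $a=b_\kappa$, $B=\{b_j:j<\kappa\}$, and $D_i=\{b_j:j\le i\}$.

By quantifier elimination in $\DLO$, $\sigma(D_i)$ is generated by the $\sa E_j$ with $j<i$, so it does not contain $\sa E_i$. However,
\[\sa E_i=\ev{a<b_i}=\ev{b_{i+1}<b_i}\in\sigma(aD_i)\cap\sigma(B).\]
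So $a\ind[a]_{D_i}B$ fails. For $i\ge1$ it fails already in the sort $\cu K$, as is shown by the element equal to $b_0$ on $\sa E_i$ and to $b_1$ elsewhere. Every subset of $B$ of size less than $\kappa$ lies in some $D_i$, and $\tp(a)$ does not depend on $\kappa$. The claim follows.

The same sets show that thorn independence in $\DLO^R$ lacks local character, contrary to Theorem 8.1.1 of [AGK3]. The relation used there combines pointwise independence with independence of events. It holds of $a$ and $B$ over $\emptyset$ but not over $D_i$, so it does not have base monotonicity.
\end{ex}

We have not determined how far the Borel hypothesis can be relaxed.

\begin{question}
Does Theorem \ref{t-pointwise} remain true if $\ind[I]$ is assumed to be measurable in the sense of [AGK2], Section 6.1, instead of Borel?
\end{question}

\section*{References}

[Ad] H. Adler. A geometric introduction to forking and thorn-forking. J. Math. Logic 9 (2009).

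[AGK1] U. Andrews, I. Goldbring, and H. J. Keisler. Definable closure in randomizations. Ann. Pure Appl. Logic 166 (2015).

[AGK2] U. Andrews, I. Goldbring, and H. J. Keisler. Independence relations in randomizations. arXiv:1409.1531 (2014).

[AGK3] U. Andrews, I. Goldbring, and H. J. Keisler. Independence in randomizations. J. Math. Logic 19 (2019). arXiv:1610.09270.

[AGK4] U. Andrews, I. Goldbring, and H. J. Keisler. Algebraic independence relations in randomizations. arXiv:1703.10913 (2017).

[Be1] I. Ben Yaacov. Schr\"odinger's cat. Israel J. Math. 153 (2006).

[Be2] I. Ben Yaacov. On theories of random variables. Israel J. Math. 194 (2013).

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov. Model theory for metric structures. London Math. Soc. Lecture Note Series 350 (2008).

[BK] I. Ben Yaacov and H. J. Keisler. Randomizations of models as metric structures. Confluentes Math. 1 (2009).

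[BU] I. Ben Yaacov and A. Usvyatsov. Continuous first order logic and local stability. Trans. Amer. Math. Soc. 362 (2010).

[CH] G. Conant and J. Hanson. Separation for isometric group actions and hyperimaginary independence. arXiv:2110.07763 (2021).

[CR] A. Chernikov and N. Ramsey. On model-theoretic tree properties. J. Math. Logic 16 (2016).

[DK] J. Dobrowolski and M. Kamsma. Kim-independence in positive logic. Model Theory 1 (2022).

[Kec] A. S. Kechris. Classical Descriptive Set Theory. Springer, 1995.

[Kei] H. J. Keisler. Randomizing a model. Adv. Math. 143 (1999).

[KP] B. Kim and A. Pillay. Simple theories. Ann. Pure Appl. Logic 88 (1997).

[KR1] I. Kaplan and N. Ramsey. On Kim-independence. J. Eur. Math. Soc. 22 (2020).

[KR2] I. Kaplan and N. Ramsey. Transitivity of Kim-independence. Adv. Math. 379 (2021).

[Ku] D. W. Kueker. Countable approximations and L\"owenheim--Skolem theorems. Ann. Math. Logic 11 (1977).

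[NA] I. Namioka and E. Asplund. A geometric proof of Ryll-Nardzewski's fixed point theorem. Bull. Amer. Math. Soc. 73 (1967).

\end{document}
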